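# Stretch 2+ε below n^{3/2} time, and better trade-offs for n-pairs shortest paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Dalirrooyfard, Jin, Vassilevska Williams and Wein gave $(2+\varepsilon,\beta)$-approximations for $n$-Pairs Shortest Paths ($n$-PSP) and All-Nodes Shortest Cycles (ANSC) in time $\tilde O(m+n^{3/2+\varepsilon})$. We obtain the same guarantee for both problems in time $\tilde O(mn^{\eta}+n^{3/2-\Omega(\varepsilon)})$, for any $\eta>0$. In weighted graphs we obtain stretch $2+\varepsilon$, with no additive error, in time $\tilde O(m^{3/2-\Omega(\varepsilon)})$.

We also improve two trade-offs for $n$-PSP at larger stretch. In weighted graphs we achieve stretch exactly $k$ in time $\tilde O(mn^{1/k}+n^{1+2/k})$, and stretch $1.072k+O(\sqrt k)$ in time $\tilde O(mn^{1/k})$.

## 1. Introduction

Graphs are simple, connected and undirected, with $n$ vertices, $m$ edges and positive edge weights. In $n$-PSP we must estimate the distances of $O(n)$ given pairs. In ANSC we must estimate, for each vertex, the length of a shortest cycle through it.

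An $(\alpha,\beta)$-approximation of $x$ is a value in $[x,\alpha x+\beta]$. *Stretch* $\alpha$ means $\beta=0$. The parameters $k,L,\varepsilon,\eta$ are constants, and $\tilde O$ hides polylogarithmic factors that may depend on them. Our algorithms are combinatorial and Las Vegas, and time bounds are in expectation.

### Previous work

**Stretch near 2.** Dalirrooyfard et al. [DJVW22] give $(2+\varepsilon,\beta)$-approximations for both problems in unweighted graphs in time $\tilde O(m+n^{3/2+\varepsilon})$. Stretch 2 is achievable in time $\tilde O(m\sqrt n)$ [AGH11, DJVW22]. The next points on the known trade-offs take time $\tilde O(mn^{1/3})$. They have stretch 3 for $n$-PSP [CHL25] and $3+\varepsilon$ for ANSC [DJVW22]. To my knowledge, no algorithm with multiplicative factor below 3 ran in time $n^{3/2-\Omega(1)}$ for either problem, even when $m=O(n)$.

**Larger stretch.** [DJVW22] asked whether $n$-PSP admits stretch $k$ in time $\tilde O(mn^{1/k})$. Progress so far is as follows.

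| Time | Guarantee | Graphs | Source |
|---|---|---|---|
| $\tilde O(mn^{1/k}+n^{1+2/k})$ | $1.622k$ | weighted | [KRV26] |
| same | $\lceil 4k/3-5/3\rceil$ | unweighted | [KRV26] |
| same | $(k,k-1)$ | unweighted | [CLKR26] |
| same | $k$ | weighted | **Theorem 3** |
| $\tilde O(mn^{1/k})$ | $2k-3$ | weighted | [CHL25] |
| same | $1.2k+7$ | weighted | [CLKR26] |
| same | $1.072k+O(\sqrt k)$ | weighted | **Theorem 4** |

### New results

**Theorem 1.** For all $0<\varepsilon\le1$ and $\eta>0$ there is a constant $\beta$ such that, in unweighted graphs, both $n$-PSP and ANSC can be $(2+\varepsilon,\beta)$-approximated in time $\tilde O(mn^{\eta}+n^{3/2-\varepsilon/51})$.

So the exponent drops below $3/2$ whenever $m\le n^{3/2-\Omega(1)}$. For $m\ge n^{3/2+\Omega(1)}$, the algorithms of [DJVW22] already take near-linear time. Theorem 1 follows from a result for weighted graphs.

**Theorem 2.** Let $L\ge1$ be an integer. In weighted graphs:

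* **(a)** The distances of $O(m)$ given pairs can be approximated with stretch $2+1/L$ in time $\tilde O(m^{3/2-1/(24L+2)})$.
* **(b)** For every integer $j\ge1$ and $k=j+1/L$, ANSC can be approximated with stretch $k$ in time $\tilde O(m^{1+1/k})$. In particular, stretch $2+1/L$ takes time $\tilde O(m^{3/2-1/(4L+2)})$.

The constant 2 in (a) is conditionally best possible. Under the combinatorial triangle hypothesis, combinatorial algorithms with stretch below 2 need time $m^{3/2-o(1)}$ [DJVW22]. In (b), the case $j=1$ was known [KR25], and so was integer $k$, up to an arbitrarily small loss in stretch [DJVW22].

**Theorem 3.** For every integer $k\ge2$, a weighted graph can be preprocessed in time $\tilde O(mn^{1/k})$ so that distance queries are answered with stretch $k$ in time $\tilde O(n^{2/k})$.

This answers the question of [KRV26, CLKR26] whether purely multiplicative stretch $k$ is possible for $n$-PSP in time $\tilde O(mn^{1/k}+n^{1+2/k})$. It also answers the question of [DJVW22] for all graphs with $m\ge n^{1+1/k}$.

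**Theorem 4.** For every integer $k\ge2$, a weighted graph can be preprocessed in time $\tilde O(mn^{1/k})$ so that distance queries are answered with stretch $(8-4\sqrt3)k+O(\sqrt k)$ in time $\tilde O(n^{1/k})$.

Since $8-4\sqrt3<1.072$, this improves on [CLKR26] for all sufficiently large $k$.

### Ideas and credit

We use the following known tools:

* the Thorup–Zwick hierarchy [TZ05];
* edge sampling and iterated small balls [Aga14, DKS17, DJVW22];
* a table indexed by pairs of hubs [CHL25], filled from the edges as in [KRV26].

The algorithm behind Theorem 3 is essentially that of [KRV26], and the contribution there is the analysis. Comparing growth at different levels is also the theme of [CLKR26], which obtains stretch $k$ for weighted hopsets.

There are three main new ingredients. We split the time budget between two lists in every possible way. We use a doubling argument that alternates between the middle and the ends of a path (Section 3). And we bound the growth of the hierarchy by adaptive walks along the path (Sections 6 and 7).

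## 2. A two-hub oracle

View each edge as a segment whose length is its weight. A *point* is a vertex or an interior point of an edge. The distance $d$ extends to points.

### 2.1 Hierarchies and lists

Fix integers $K>t\ge1$. We use two kinds of hierarchy:

* In a *vertex hierarchy*, the items are the vertices and $\Delta=n^{1/K}$.
* In an *edge hierarchy*, the items are the edges and $\Delta=m^{1/K}$.

All items belong to level 0. For $i+1<K$, each level-$i$ item also belongs to level $i+1$ independently with probability $1/\Delta$. Levels $i\ge K$ are empty.

Let $A_i$ be the set of level-$i$ vertices, or of endpoints of level-$i$ edges. Thus $A_0=V$. Put $h_i(y)=d(y,A_i)$. This function is 1-Lipschitz for $i<K$ and infinite for $i\ge K$. For each vertex $a$ and each $i<K$, fix a nearest vertex $p_i(a)\in A_i$. For $0\le q\le t$ define
$$B_q(a)=\{p_i(a):i<K\}\ \cup\ \bigcup_{i<K}\{c\in A_i: d(a,c)<h_{i+q}(a)\}.$$

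Scan the level-$i$ items in order of distance from $a$. With high probability, only $O(\Delta^q\log n)$ of them precede the first level-$(i+q)$ item. If $i+q\ge K$, there are only that many in total. Hence $|B_q(a)|=\tilde O(\Delta^q)$. In an edge hierarchy, the case $i=0$ also gives:

**(E)** Only $\tilde O(\Delta^q)$ edges have an endpoint at distance less than $h_q(a)$ from $a$.

For $c\in A_i$, the *cluster* $\{a:d(a,c)<h_{i+q}(a)\}$ contains every shortest path from its members to $c$. As in [TZ05], running Dijkstra's algorithm inside each cluster computes all the sets $B_q(a)$, with distances, in time $\tilde O(m\Delta^q)$. We restart if $A_{K-1}$ is empty or a size bound fails.

We next define *lists* $D_q(a,\cdot)$ for $0\le q\le t$. Each has $\tilde O(\Delta^q)$ finite entries, and $D_q(a,c)\ge d(a,c)$.

Start with $D_q(a,c)=d(a,c)$ for $c\in B_q(a)$, and $\infty$ otherwise. In a vertex hierarchy this is the whole definition.

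In an edge hierarchy we add *steps*. For $i\ge1$, let $W_i(a)$ consist of the following pairs:

* $(a,0)$;
* $(a',d(a,a'))$ for each vertex $a'$ with $d(a,a')<h_i(a)$;
* $(b,d(a,a')+w(a'b))$ for each such $a'$ and each edge $a'b$.

For $q=1,\dots,t$ in order, replace $D_q(a,c)$ by its minimum with all values $\lambda+D_{q-i}(b,c)$, where $1\le i\le q$ and $(b,\lambda)\in W_i(a)$. By (E) and induction, each list has size $\tilde O(\Delta^q)$ and is computed in that time. In both hierarchies, $D_q$ is non-increasing in $q$.

For the analysis only, extend the lists to an interior point $y$ of an edge $ab$ by
$$D_q(y,c)=\min\{|ya|+D_q(a,c),\ |yb|+D_q(b,c)\},$$
where $|ya|$ and $|yb|$ are measured along the edge. Let $p_i(y)$ be the pivot of an endpoint $a$ with $h_i(y)=|ya|+h_i(a)$. Then $D_0(y,p_i(y))=h_i(y)$.

**Lemma 5.** Let $y,y'$ be points.

1. If $c\in A_i$ and $d(y,c)<h_{i+q}(y)$, then $D_q(y,c)=d(y,c)$.
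2. In an edge hierarchy, if $i\ge1$, $q+i\le t$ and $d(y,y')<h_i(y)$, then $D_{q+i}(y,c)\le d(y,y')+D_q(y',c)$ for all $c$.

*Proof.* (1) Let $a$ be the first vertex on a shortest path from $y$ to $c$. Then $d(a,c)<h_{i+q}(y)-d(y,a)\le h_{i+q}(a)$, so $c\in B_q(a)$.

(2) If a shortest $y$–$y'$ path contains no vertex, the claim follows from the definition and monotonicity. Otherwise let $a$ and $a'$ be its first and last vertices. As in (1), $d(a,a')<h_i(a)$.

Write $D_q(y',c)=|y'b|+D_q(b,c)$, where $b$ is $a'$ or the other endpoint of the edge containing $y'$. Then $W_i(a)$ contains a pair $(b,\lambda)$ with $\lambda\le d(a,y')+|y'b|$. Hence
$$D_{q+i}(y,c)\le d(y,a)+\lambda+D_q(b,c)\le d(y,y')+D_q(y',c).\qquad∎$$

### 2.2 The algorithm

Fix a query budget $s\ge t$.

**Preprocessing.** Build a dictionary $H$. Its entry $H(c,c')$ is the minimum of
$$D_q(a,c)+w(ab)+D_{t-q}(b,c')$$
over $0\le q\le t$ and ordered pairs $(a,b)$ of equal or adjacent vertices, with $w(aa)=0$. Enumerating the finite terms takes time $\tilde O(m\Delta^t)$.

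**Query $(u,v)$.** Return the minimum $\hat d$ of all the values
$$D_t(u,c)+D_t(v,c)\qquad\text{and}\qquad D_q(u,c)+H(c,c')+D_{q'}(v,c'),$$
where $q,q'\le t$ and $q+q'\le s$. This takes time $\tilde O(\Delta^s)$, and $\hat d\ge d(u,v)$.

### 2.3 Certificates

Fix $u\ne v$. Identify a shortest $u$–$v$ path $P$ with the interval $[0,d(u,v)]$, where $u=0$. Define the *excess*
$$\xi=(\hat d-d(u,v))/2.$$

For $y,z\in P$, say that $y$ **sees** $(z,i)$ at cost $q\le t$ if
$$D_q(y,p_i(z))\le|y-z|+h_i(z).$$
Let $y^-\le y\le y^+$ be the vertices of $P$ nearest to $y$ on each side. The definitions and Lemma 5 give three rules.

* **(S0)** The point $y$ sees $(y,i)$, $(y^-,0)$ and $(y^+,0)$ at cost 0.
* **(S1)** If $h_i(z)+|y-z|<h_{i+q}(y)$, then $y$ sees $(z,i)$ at cost $q$.
* **(S2)** In an edge hierarchy, let $y'$ lie between $y$ and $z$, with $|y-y'|<h_j(y)$ and $j\ge1$. If $y'$ sees $(z,i)$ at cost $q\le t-j$, then $y$ sees it at cost $q+j$.

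**Lemma 6.**

* *(One hub.)* If $u$ and $v$ both see $(z,i)$ at cost $t$, then $\xi\le h_i(z)$.
* *(Two hubs.)* Let $y\le\tau\le z$. Suppose $u$ and $\tau$ see $(y,j)$ at costs $q_1$ and $q_2$, while $\tau$ and $v$ see $(z,i)$ at costs $q_3$ and $q_4$. If $q_1+q_4\le s$ and $q_2+q_3\le t$, then $\xi\le h_j(y)+h_i(z)$.

*Proof.* For every point $\tau$, the construction gives $H(c,c')\le D_{q_2}(\tau,c)+D_{q_3}(\tau,c')$. In each case, add the inequalities that define "sees". ∎

By (S1), every point sees $(z,K-t)$ at cost $t$. Therefore
$$\xi\le h_{K-t}(z)\quad\text{for all }z\in P.\tag{1}$$

## 3. Proof of Theorem 2(a)

Use an edge hierarchy with $s=t=6L$ and $K=2t+1$. Preprocessing and $O(m)$ queries take time
$$\tilde O(m^{1+t/(2t+1)})=\tilde O(m^{3/2-1/(24L+2)}).$$

For the analysis, rescale so that $P=[0,2L]$. It suffices to prove $\xi\le L+1$, because then $\hat d\le4L+2=(2+1/L)\,d(u,v)$.

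Suppose instead that $\xi>L+1$. By (1), $h_{t+1}>L+1$ everywhere on $P$. So for $1\le i\le t+1$, rule (S1) gives
$$h_i(z)+|y-z|\le L+1\ \Longrightarrow\ y\text{ sees }(z,i)\text{ at cost }t+1-i.\tag{2}$$

Call an integer point $y\in P$ *fat* if $h_1(y)\le1$, and *thin* otherwise.

Say that $y$ **reaches** $y'$ at cost $q$ if there are a monotone sequence $y=y_0,\dots,y_r=y'$ and positive integers $j_l$ such that
$$|y_l-y_{l+1}|<h_{j_l}(y_l)\quad\text{for all }l<r,\qquad \sum_l j_l\le q.$$
A thin point reaches each neighboring integer point at cost 1. By (S0) and (S2), if $y$ reaches $y'$ at cost $q\le t$, then $y$ sees every $(y',i)$ at cost $q$.

Each claim below also holds with the two ends of $P$ exchanged.

**Claim A.** *The endpoint $u$ does not reach the midpoint $L$ at cost $5L$.*

*Proof.* Suppose it does. Continue to the right through thin points, until arriving at a fat point $z\ge L$ or at $v$. The total cost is at most $6L=t$.

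In the first case, $v$ sees $(z,1)$ at cost $t$ by (2), so one hub gives $\xi\le1$. In the second case, the hub $(v,0)$ gives $\xi=0$. Both are contradictions. ∎

It follows that each half of $P$ contains a fat point. The midpoint is thin, since otherwise both endpoints would see $(L,1)$ at cost $t$.

Let $L-e_1$ and $L+e_2$ be the fat points nearest to the midpoint on its two sides. Then $1\le e_1,e_2\le L$. Put $e=\max(e_1,e_2)$.

The next claim turns a cheap search in the middle into a cheap search from an end.

**Claim B.** *Let $0\le b\le L$ be an integer. Suppose some $\tau\in[L,L+b]$ reaches $L-e_1$ at cost $T_1$ and reaches $L+b$ at cost $T_2$, where $T=T_1+T_2\le t$. Then $b<L$, and $v$ reaches the point at distance $b+1$ from it at cost $T+1$.*

*Proof.* The hub $(L-e_1,1)$ is seen by $u$ at cost $t$, by (2), and by $\tau$ at cost $T_1$.

If $b=L$, then $\tau$ sees $(v,0)$ at cost $T_2$, and two hubs give $\xi\le1$. So $b<L$.

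Suppose $h_{T+1}(v)\le b+1$. By (2), the point $L+b$ sees $(v,T+1)$ at cost $t-T$. By (S2), $\tau$ sees it at cost $t-T_1$, while $v$ sees it at cost 0. Two hubs give $\xi\le1+(b+1)\le L+1$, a contradiction. Hence $h_{T+1}(v)>b+1$, as required. ∎

The following claim goes the other way.

**Claim C.** *If $u$ reaches a fat point $a<L$ at cost $q\le t$, then $h_{q+1}(L+a)>a+1$.*

*Proof.* Suppose not, and let $\tau=L+a$. By (2), $\tau$ sees $(a,1)$ at cost $t$, and $v$ sees $(\tau,q+1)$ at cost $t-q$. Also $u$ sees $(a,1)$ at cost $q$, and $\tau$ sees $(\tau,q+1)$ at cost 0. Two hubs give $\xi\le1+(a+1)\le L+1$, a contradiction. ∎

**Doubling.** Call an integer $a\in[1,L]$ *good* if some endpoint reaches the point at distance $a$ from it at cost $3a-e$.

A good integer exists. By symmetry suppose $e=e_2$. The midpoint reaches $L-e_1$ and $L+e$ at total cost $2e$. By Claim B, $e<L$ and $v$ reaches distance $e+1$ at cost $2e+1$. So $e+1$ is good.

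Let $a$ be the largest good integer. From now on we use only $e_1,e_2\le e$, so we may assume that the endpoint in question is $u$. Put $q=3a-e$. By Claim A, $a<L$. The point $a$ is fat, since otherwise $a+1$ would be good.

Let $b=\min(2a+1,L)$. By Claim C, the point $\tau=L+a$ reaches each of $L-1$ and $L+b$ at cost $q+1$. The point $L-1$ reaches $L-e_1$ at cost $e-1$. So Claim B applies with
$$T=2(q+1)+e-1=6a-e+1\le t.$$

Claim B gives $b<L$, so $b=2a+1$. It also shows that $v$ reaches distance $2a+2\le L$ at cost
$$6a-e+2\le3(2a+2)-e.$$
Thus $2a+2$ is good, contradicting the choice of $a$. ∎

## 4. Proof of Theorem 2(b)

We use the procedure CycleEstimationDijkstra of [DJVW22].

**Lemma 7 [DJVW22].** Given a connected graph $F$ and a root $c$, one can assign to each vertex $v$, in total time $\tilde O(|E(F)|)$, either $\infty$ or the length of a cycle through $v$. For every cycle $C\subseteq F$ through $v$, the assigned value is at most $|C|+2d_F(c,C)$.

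Use an edge hierarchy with $t=L$ and $K=jL+1$, so that $\Delta^L=m^{1/k}$.

For an edge $e$, let $\mathcal N(e)$ consist of $e$ and all edges that have an endpoint $a'$ with $d(a,a')<h_1(a)$ for some endpoint $a$ of $e$. Let $\mathcal N^L(e)$ be the $L$-fold iterate of this operation. It is connected, and by (E) it has $\tilde O(\Delta^L)$ edges.

Run Lemma 7 on the following graphs, and keep the smallest value for each vertex:

* each $\mathcal N^L(e)$, rooted at an endpoint of $e$;
* for each $i$ and each $c\in A_i$, the graph induced by the cluster $\{a:d(a,c)<h_{i+L}(a)\}$, if it is nonempty, rooted at $c$.

The total time is $\tilde O(m\Delta^L)$.

Let $C$ be a shortest cycle through $v$, and rescale so that $|C|=2L$. Put $\mu_i=d(C,A_i)$.

**Case $\mu_1>1$.** Choose $2L$ equally spaced points on $C$, none of them a vertex. Let $y$ be one of them, lying on the edge $e$.

Suppose a unit arc of $C$ starting at $y$ leaves $e$ at $a$ and later enters another edge at $a'$. Then
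$$d(a,a')\le1-|ya|<h_1(y)-|ya|\le h_1(a).$$
So all edges of the arc lie in $\mathcal N(e)$. Taking $L$ arcs in each direction gives $C\subseteq\mathcal N^L(e)$. The root lies on $C$, so the estimate for $v$ is exact.

**Case $\mu_1\le1$.** Let $i$ be the first of $1,\,1+L,\dots,1+(j-1)L$ with $\mu_{i+L}>\mu_i+L$. It exists because $\mu_K=\infty$, and it satisfies $\mu_i\le1+(j-1)L$.

Choose $c\in A_i$ with $d(c,C)=\mu_i$. Every vertex $a$ of $C$ satisfies $d(a,c)\le\mu_i+L<h_{i+L}(a)$. So the cluster of $c$ contains $C$ and a shortest path from $c$ to $C$. The estimate is therefore at most
$$2L+2\mu_i\le2jL+2=k|C|.\qquad∎$$

## 5. Proof of Theorem 1

Let $L=\lfloor1/\varepsilon\rfloor+1$. Then $1/L<\varepsilon$ and $24L+2\le50/\varepsilon$. Decrease $\eta$ so that $\eta\le1$ and
$$(2+1/L)(1+\eta)\le2+\varepsilon,\qquad(1+\eta)\left(\tfrac32-\tfrac{\varepsilon}{50}\right)\le\tfrac32-\tfrac{\varepsilon}{51}.$$

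By [TZ06] (see also [DJVW22, Section 3]), in time $O(mn^\eta)$ we can compute a subgraph $S$ with $O(n^{1+\eta})$ edges and $d_S\le(1+\eta)d_G+\beta_0$. Here $\beta_0$ depends only on $\eta$.

Running Theorem 2 on $S$ with stretch $2+1/L$ takes time $\tilde O(n^{3/2-\varepsilon/51})$. This proves the claim for $n$-PSP.

For ANSC we use, as [DJVW22] does, that $S$ approximately preserves long shortest cycles. Let $C$ be a shortest cycle through $v$ in $G$, of length $\ell>4\beta_0+12$. Split $C$ into four paths $P_r$, each of length at most $\ell/4+1$. Let $Q_r$ be a shortest path in $S$ between the ends of $P_r$. Then
$$|P_r|+|Q_r|\le3(\ell/4+1)+\beta_0<\ell.$$

The symmetric difference $P_r\oplus Q_r$ has all degrees even, so it decomposes into cycles, each shorter than $\ell$. Hence it has no edge at $v$.

Consequently $Q_1\oplus\dots\oplus Q_4$ is a subgraph of $S$ with all degrees even and with the same edges at $v$ as $C$. It therefore contains a cycle through $v$, of length at most $(1+\eta)\ell+4\beta_0$. So the estimate computed on $S$ is a $(2+\varepsilon,O(\beta_0))$-approximation of $\ell$.

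To handle $\ell\le4\beta_0+12$, also run Theorem 2(b) on $G$ with $k=\lceil2/\eta\rceil$. This takes time $\tilde O(mn^\eta)$ and returns at most $k(4\beta_0+12)$, which we absorb into $\beta$. Output the smaller of the two estimates. ∎

## 6. Proof of Theorem 3

Use a vertex hierarchy with $K=k$, $t=1$ and $s=2$. The time bounds follow from Section 2. In this section, "sees" means "sees at cost 1".

Rescale so that $P=[0,1]$. Put $N=k-1$ and $R=N/2$. We must show $\xi\le R$, so suppose $\xi>R$. By (1), we get a contradiction if we find a point $z\in P$ with $h_N(z)\le R$.

If $h_1(u)$ and $h_1(v)$ both exceed $1/2$, take $\tau=1/2$. The hubs $(\tau^-,0)$ and $(\tau^+,0)$ then give $\xi=0$. Hence
$$\kappa:=\max\{1/4,\ \min(h_1(u),h_1(v))\}\le1/2.$$

**Thresholds.** Put $x_0=\min(h_1(u),\kappa)$. For $1\le l<N$, let $x_l$ be the least $x\in[0,\kappa]$ with $x+h_l(x)\ge h_{l+1}(u)$, or $\kappa$ if there is none.

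For $l\ge1$, the endpoint $u$ sees $(x,l)$ for every $x<x_l$. If $x_l<\kappa$, then $h_{l+1}(u)\le h_l(u)+2x_l$. So
$$x_0,\dots,x_{i-1}<\kappa\ \Longrightarrow\ h_i(u)\le x_0+2(x_1+\dots+x_{i-1}).\tag{3}$$

Let $X^u_j=\max_{l\le j}x_l$. Define $X^v_j$ symmetrically, as a distance from $v$. The next two lemmas also hold with $u$ and $v$ exchanged.

**Lemma 8.** Let $1\le i<N$, $0\le j<N$ and $z\ge X_j^u$. Suppose $h_i(z)+j/2\le R$. Then at least one of the following holds:

* *(bounce)* $h_{i+1}(v)\le h_i(z)+1-z$;
* *(cross)* $h_{i+1}(X^u_j)\le h_i(z)+z-X^u_j$.

*Proof.* Suppose both fail. Then $v$ sees $(z,i)$. By continuity, so does every $\tau$ sufficiently close to $X_j^u$. If $X^u_j=0$, one hub gives $\xi\le R$, a contradiction.

Otherwise take such a $\tau<X^u_j$. Let $l\le j$ be the first index with $x_l=X^u_j$.

* If $l=0$, then $u$ sees $(\tau^-,0)$, and $h_0(\tau^-)=0$.
* If $l\ge1$, then $x_0,\dots,x_{l-1}<\kappa$, which forces $\kappa=1/4$. Now $u$ sees $(\tau,l)$, and (3) gives $h_l(\tau)\le(2l-1)/4+1/4\le j/2$.

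In both cases $\tau$ sees this hub at cost 0. Together with the hub $(z,i)$ we get $\xi\le j/2+h_i(z)\le R$, a contradiction. ∎

**Lemma 9.** If $1\le i<N/2$ and $r:=h_i(v)\le i/2-1/4$, then $h_{i+2}(u)\le r+1$.

*Proof.* Since $\xi>r$, the endpoint $u$ does not see $(v,i)$. So $h_{i+1}(0)\le r+1$.

Let $\tau_0$ be the largest point with $h_{i+1}(\tau_0)\le r+1-\tau_0$. Every $\tau>\tau_0$ sees $(v,i)$, and so does $v$ itself.

If $h_{i+2}(u)>r+1$, then $u$ sees $(\tau,i+1)$ for all $\tau$ near $\tau_0$. Apply the two-hub bound with $\tau\downarrow\tau_0$, or with $\tau=1$ if $\tau_0=1$. It gives $\xi\le2r+1\le i+1/2\le R$, a contradiction. ∎

We now move a token along $P$, raising its level until the level is $N$.

**Case 1: $\min(h_1(u),h_1(v))\ge1/4$.** Here $X^u_0=X^v_0=\kappa$. At level $i$ we maintain a point $z$ in one of two states:

* $z$ is an endpoint and $h_i(z)\le(i-1)/2+\kappa$; or
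* $z$ is at distance $\kappa$ from an endpoint and $h_i(z)\le i/2$.

Some endpoint is in the first state for $i=1$. In either state $h_i(z)\le i/2$, so Lemma 8 applies with $j=0$.

A bounce leads to the first state. A crossing costs $1-\kappa$ from the first state and $1-2\kappa\le1/2$ from the second, so it leads to the second state. At level $N$ we obtain $h_N(z)\le R$.

**Case 2: $\min(h_1(u),h_1(v))<1/4$.** Here $\kappa=1/4$. Let $T=\lfloor N/2\rfloor$. For $o\in\{u,v\}$ put
$$\delta^o_l=1/4-X^o_l,\qquad C^o=\delta^o_0+2\sum_{l=1}^T\delta_l^o.$$
The numbers $\delta^o_l$ are nonnegative and non-increasing in $l$. Let $C=\max(C^u,C^v)$. Then $C>0$ and
$$C\ge\sum_{l=1}^T(\delta^u_l+\delta^v_l).\tag{4}$$

Choose $o$ with $C^o=C$, and let $i=1+\max\{l\le T:\delta^o_l>0\}$. Then $1\le i\le N$, and (3) gives
$$h_i(o)\le i/2-1/4-C.$$
While $i<N/2$, Lemma 9 gives the same inequality at level $i+2\le N$ for the other endpoint. So we may start the token at an endpoint, at a level $i\in[N/2,N]$ where this inequality holds.

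From now on the token $z$ is always at some distance $y\le1/4$ from an endpoint, which we call its *side*. Define
$$\Psi=h_i(z)-y-i/2+1/4.$$
Initially $\Psi\le-C$. As long as $\Psi\le0$ we have $h_i(z)\le i/2$. So for $i<N$, Lemma 8 applies with $j=N-i\in[1,T]$. Its two outcomes affect $\Psi$ as follows:

* A bounce changes $\Psi$ by at most $2y-1/2\le0$.
* A crossing to side $o$ increases $\Psi$ by at most $1/2-2X_j^o=2\delta^o_j$.

For $j\ge2$, charge a crossing to side $o$ to the two terms $\delta^o_j$ and $\delta^o_{j-1}$ of (4). Their sum is at least $2\delta_j^o$. Two consecutive moves cannot both cross to the same side, so no term is charged twice. Hence $\Psi\le0$ up to the last move, which has $j=1$.

If the last move is a bounce, or if no move is needed, then $\Psi\le0$ at level $N$, and so $h_N(z)\le R$.

If the last move crosses to side $o$, the new point $z'$ satisfies $h_N(z')\le R+\Psi+\delta_1^o$, where $\Psi$ is the value before the move. The term $\delta^o_1$ has not been charged, because the preceding move did not cross to $o$. Thus $\Psi+\delta^o_1\le0$, and $h_N(z')\le R$. ∎

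## 7. Proof of Theorem 4

Use a vertex hierarchy with $s=t=k+2$ and $K=kt$. Then $\Delta^t=n^{1/k}$, which gives the time bounds. Rescale so that $P=[0,1]$, and suppose $\xi>R$ for a value $R$ chosen in Section 7.3.

### 7.1 Gains

For $y\in P$ and $r\ge1$ put
$$g(y,r)=\tfrac1k\max\{i:h_i(y)\le r\}\in[0,k+2).$$
This function is non-decreasing and right-continuous in $r$.

Think of $r$ as time, and of walking along $P$ at unit speed. The leg $y\to y'$ started at time $r$ has *gain*
$$\gamma_r(y\to y')=g(y',r+|y-y'|)-g(y,r)\ge0.$$
Gains add along a walk.

If this gain is $\gamma\le1$, then by (S1) the point $y'$ sees $(y,kg(y,r))$ at cost $k\gamma+1$. The two-hub bound therefore implies the following. For all $y\le\tau\le z$ and all $r,r'\ge1$ with $r+r'\le R$,
$$\gamma_r(y\to0)+\gamma_{r'}(z\to1)>1\quad\text{or}\quad\gamma_r(y\to\tau)+\gamma_{r'}(z\to\tau)>1.\tag{5}$$

Fix $\Lambda>4$. A *block* is an interval $I=[\rho,\rho+\Lambda]$ with $\rho\ge1$. Its *rate* is
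$$\sigma(I)=\frac{g(0,\rho+\Lambda)-g(0,\rho)}{\Lambda-4}.$$
A walk has *type* $(\lambda,\alpha)$ if it has length $\lambda$ and gain at least $\alpha$.

**Lemma 10.** Fix a nonempty set $S\subseteq P$ and finitely many types with $\lambda\le2$. Suppose that from every point of $S$, at every time in $[\rho,\rho+\Lambda-3]$, there is a walk of one of these types that ends in $S$. Then one of the types satisfies $\alpha\le\sigma(I)\lambda$.

*Proof.* Suppose not. Then every type that occurs has positive length. Start at 0 at time $\rho$ and walk to $S$. Concatenate the given walks until the time exceeds $\rho+\Lambda-3$, and then return to 0.

We are back by time $\rho+\Lambda$. The concatenated walks have total length more than $\Lambda-4$. So the total gain exceeds $\sigma(I)(\Lambda-4)$, contradicting the definition of $\sigma(I)$. ∎

### 7.2 Pairing two blocks

**Lemma 11.** Let $I,J$ be blocks with $\max I\le\max J$ and $\max I+\max J\le R$. Then $\sigma(I)+\sigma(J)\ge2+\sqrt3$.

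*Proof.* Write $\sigma_0=\sigma(I)$ and $\sigma_1=\sigma(J)$. We may assume $\sigma_0+\sigma_1<4$. All legs below start at times in $[1,\max J]$. Call a leg *early* if it starts strictly before time $\max I$.

**Step 1: thresholds.** Let $p$ be the supremum of the $x$ for which some early leg $x\to0$ gains at most 1. Define $p'$ symmetrically, as a distance from 1. By symmetry assume $p'\le p$, and put $z=1-p'$. Then:

* **(a)** Every leg $1\to p$ or $0\to z$ gains at least 1.
* **(b)** Every early leg $p\to0$ or $z\to1$ gains at least 1.

For (a), suppose an early leg $x\to0$ gains at most 1. Apply (5) to the points $x\le x\le1$. It shows that every leg $1\to x$ gains at least 1. By continuity of the $h_i$, this passes to the limit $x\to p$. In particular, $p<1$.

For (b), the walk $p\to p+\theta\to0$ gains at least 1 for all small $\theta>0$. Let $\theta\to0$ and use right-continuity of $g(0,\cdot)$. The statements about $z$ are symmetric.

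Let $b(x)$ be the minimum gain of an early leg $0\to x$, and let $b'$ be the minimum gain of an early leg $1\to z$. Using these minimizing legs in (5) shows that, at every time:

* **(c)** For $y\ge x$, either $y\to1$ gains at least 1, or $y\to x$ gains at least $1-b(x)$.
* **(d)** For $y\le z$, either $y\to0$ gains at least 1, or $y\to z$ gains at least $1-b'$.
* **(e)** For every $y$, one of $y\to0$ and $y\to1$ gains at least 1. This is (c) with $x=0$.

**Step 2: first bounds.** Apply Lemma 10 in $I$ to the loop $0\to1\to0$, and then to the loop $1\to z\to1$. By (a) and (b),
$$\sigma_0\ge2,\qquad1+b'\le2\sigma_0p'.\tag{6}$$

Next let $y=\min(p',1/2)$ and $S=\{y,1-y\}$. From a point of $S$, walk to the endpoint given by (e), and then take the leg $1\to y$ or $0\to1-y$. This gains at least 2 in length at most $2(1-y)$. Lemma 10 in $J$ gives $\sigma_1\ge1/(1-y)$. Since $\sigma_1<2$, we conclude that
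$$p'<1/2,\qquad\sigma_1\ge1/(1-p').\tag{7}$$

**Step 3: a matching point on the left.** Put
$$x=\min\{p,\ p'+1-2/\sigma_0\},\qquad b=b(x),\qquad\ell=z-x.$$
Then $p'\le x\le p$. From $\sigma_0+\sigma_1<4$ we get $1/\sigma_0+1/\sigma_1>1$, so (7) gives $p'<1/\sigma_0$. Hence $\ell\ge2/\sigma_0-2p'>0$.

We claim that
$$1+b\le2\sigma_0x.\tag{8}$$
If $x=p$, apply Lemma 10 in $I$ to the loop $0\to p\to0$.

Otherwise walk from 0 to $x$, during $I$, and apply (d). In the first outcome, return to 0, which gives type $(2x,1+b)$. In the second, continue to $z$, then to 1, then to 0, which gives type $(2,4+b-b')$. By Lemma 10, either (8) holds or $4+b-b'\le2\sigma_0$. In the latter case (6) gives
$$1+b\le2\sigma_0p'+2\sigma_0-4=2\sigma_0x,$$
so (8) holds again.

**Step 4: loops from $x$ in $J$.** Suppose that $x\to0$ gains at least 1 at the current time. Walk $x\to0\to z$. Then, according to (c), return to $x$ either through 1 or directly. The resulting types are
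$$\mathsf T_1=(2,\ 4),\qquad\mathsf T_2=(2(1-p'),\ 3-b).$$

Otherwise we have two options. By (e), we can walk $x\to1\to x$, which has type
$$\mathsf T_3=(2(1-x),\ 2).$$
By (d), we can instead walk to $z$ and return according to (c), which has one of the types
$$\mathsf T_4=(2(1-x),\ 3-b'),\qquad\mathsf T_5=(2\ell,\ 2-b-b').$$

Apply Lemma 10 in $J$ once for each option. Type $\mathsf T_1$ fails the inequality $\alpha\le\sigma_1\lambda$, because $\sigma_1<2$. So this inequality holds for $\mathsf T_2$, or for $\mathsf T_4$, or for both $\mathsf T_3$ and $\mathsf T_5$.

We will use that, for $0\le y<1$ and $c=2+\sqrt3$,
$$\frac{4-2y}{1-y^2}\ge c.\tag{9}$$
This follows from the identity $4-2y-c(1-y^2)=(cy-1)^2/c$.

*Case $\mathsf T_2$ or $\mathsf T_4$.* By (6) and (8), both $1+b$ and $1+b'$ are at most $2\sigma_0x\le2\sigma_0(1+p')-4$. Either type therefore gives
$$\sigma_1(1-p')+\sigma_0(1+p')\ge4.$$
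Using (7),
$$(1+p')(\sigma_0+\sigma_1)\ge4+2p'\sigma_1\ge\frac{4-2p'}{1-p'}.$$
Now apply (9) with $y=p'$.

*Case $\mathsf T_3$ and $\mathsf T_5$.* Since $x\ge(1-\ell)/2$, type $\mathsf T_3$ gives $\sigma_1\ge2/(1+\ell)$. Type $\mathsf T_5$, together with (6) and (8), gives
$$\sigma_1\ell+\sigma_0(1-\ell)\ge2.$$
If $\ell>1/2$, then $\ell(\sigma_0+\sigma_1)\ge2+(2\ell-1)\sigma_0\ge4\ell$, contrary to our assumption. So $\ell\le1/2$, and
$$(1-\ell)(\sigma_0+\sigma_1)\ge2+(1-2\ell)\sigma_1\ge\frac{4-2\ell}{1+\ell}.$$
Now apply (9) with $y=\ell$. ∎

### 7.3 Summing over blocks

Set
$$\Lambda=\sqrt k+4,\qquad M=\left\lceil\frac{k+2}{(2+\sqrt3)\sqrt k}\right\rceil,\qquad R=2+(2M+1)\Lambda.$$
Let $I_j=[1+(j-1)\Lambda,\ 1+j\Lambda]$ for $1\le j\le2M$. Lemma 11 applies to each pair $(I_j,I_{2M+1-j})$ with $j\le M$. Summing over these pairs gives
$$k+2>g(0,1+2M\Lambda)-g(0,1)\ge M(2+\sqrt3)\sqrt k\ge k+2,$$
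a contradiction. Hence $\xi\le R$, and the stretch is at most
$$1+2R=\frac{4k}{2+\sqrt3}+O(\sqrt k)=(8-4\sqrt3)k+O(\sqrt k).\qquad∎$$

## 8. What remains open

Stretch exactly $k$ in time $\tilde O(mn^{1/k})$ remains open for general $k$ when $m\ll n^{1+1/k}$. I also do not know whether the term $mn^\eta$ in Theorem 1 can be replaced by $m$, or whether the exponent in Theorem 2(a) can be lowered to match Theorem 2(b).
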